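\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\GG{{\mathbb G}}
\newcommand\Fbar{\overline{\mathbb F}_p}
\newcommand\CO{{\mathcal O}}
\newcommand\CL{{\mathcal L}}
\newcommand\CN{{\mathcal N}}
\newcommand\CU{{\mathcal U}}
\newcommand\D{{\mathcal D}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
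\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Khovanskii-Finiteness in Every Complexity]{Khovanskii-Finiteness in Every Complexity, and General Rational Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every algebraically closed field, we classify the multigraded domains with trivial degree zero part whose full rank homogeneous valuations all have finite Khovanskii bases. For normal domains, we show that the Ilten--Wrobel reduction to simply graded domains holds without its hypothesis on the fibers of the valuation cone. We also prove that a general, and not only a very general, rational plane curve of degree $d$ has no such valuation exactly when the characteristic is zero and $d\geq 7$.
\end{abstract}

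\maketitle

\section{Introduction}
\subsection{Setting and Background}
Throughout, $\KK$ is an algebraically closed field of characteristic exponent $p$, so $p=1$ if $\Char\KK=0$ and $p=\Char \KK$ otherwise. We fix a lattice $M$ and a finitely generated $M$-graded $\KK$-domain $R$ with $R_0=\KK$, whose degrees generate $M$. The cone spanned by these degrees is denoted $\omega$. The \emph{complexity} of $R$, or of $X=\Spec R$, is $c=\dim R-\rank M$. For $u\in\omega\cap M$ and $\lambda\geq1$ we have the Veronese subalgebras
\[
R(u)=\bigoplus_{k\geq 0}R_{ku},\qquad R(\lambda M)=\bigoplus_{w\in M}R_{\lambda w}.
\]

Valuations on $R$ are trivial on $\KK$ and take values in an ordered lattice. A valuation has \emph{full rank} if its values span a lattice of rank $\dim R$. It is \emph{homogeneous} if the value of an element is the least value of its homogeneous components. Following Ilten and Wrobel \cite{IW}, we call it \emph{Khovanskii-finite} if its value semigroup is finitely generated. We call $R$ \emph{homogeneously Khovanskii-finite} if this holds for all full rank homogeneous valuations. These notions matter because of their link with toric degenerations \cite{And,KMM}.

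Ilten and Wrobel obtained three kinds of results: a reduction from $R$ to the rings $R(u)$, a characterization of homogeneous Khovanskii-finiteness for rational varieties of complexity one, and a non-existence theorem for very general rational plane curves. We sharpen each of them.

\subsection{Results}
The reduction \cite[Theorem 1.1]{IW} applies when the closed cone $C$ spanned by the value semigroup is rational polyhedral. Besides Khovanskii-finiteness on rings $R(u)$, it requires a \emph{fiber condition}: the cone of $R(u)$ must be the whole part of $C$ over $\RR_{\geq0}u$. This cannot be checked on $R(u)$ alone. Our first result removes it for normal domains.

\begin{theorem}[See Theorem \ref{thm:red}]\label{main1}
Let $R$ be normal, and let $\nu$ be a full rank homogeneous valuation whose cone $C$ is rational polyhedral. Then $\nu$ is Khovanskii-finite on $R$ if and only if it is Khovanskii-finite on $R(u)$ for all $u\in\omega\cap M$.
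\end{theorem}
\noindent Normality cannot be omitted, even in complexity one (Example \ref{ex:nonnormal}).

The characterization \cite[Theorem 1.2]{IW} assumes that $X$ is rational of complexity one and that $\KK$ is uncountable of characteristic zero. Our second result needs none of these four assumptions.

\begin{theorem}[See Theorems \ref{thm:c1} and \ref{thm:c2}]\label{main2}
The domain $R$ is homogeneously Khovanskii-finite if and only if either $c=0$, or $c=1$ and both of the following hold:
\begin{enumerate}
\item[(a)] $X$ is rational, or $\KK$ is the algebraic closure $\Fbar$ of a finite field;
\item[(b)] for some $\lambda\geq 1$ and some power $q$ of $p$, the ring $R(\lambda M)$ contains the $q$th power of every element of its normalization.
\end{enumerate}
\end{theorem}
\noindent In characteristic zero, (b) says that $R(\lambda M)$ is normal. The standing hypothesis $R_0=\KK$ is needed: every affine curve with the trivial grading is homogeneously Khovanskii-finite, because subsemigroups of $\ZZ$ are finitely generated. For $M=\ZZ$ we obtain the following extension of \cite[Theorem 1.3]{IW}.

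\begin{corollary}[See \S\ref{sec:high}]\label{main3}
The affine cone over a projective variety $Z$ of positive dimension is homogeneously Khovanskii-finite if and only if $Z$ is a curve which is
\begin{enumerate}
\item smooth and rational, when $\Char\KK=0$;
\item unibranch and rational, when $\Char\KK>0$ and $\KK\neq\Fbar$;
\item unibranch, when $\KK=\Fbar$.
\end{enumerate}
\end{corollary}

By \cite[Theorem 1.4]{IW}, a very general rational plane curve of degree $d\geq4$ in characteristic zero has no Khovanskii-finite full rank homogeneous valuation. This excludes countably many closed families, which over $\overline\QQ$ might contain almost all curves. We determine when finitely many suffice.

\begin{theorem}[See Theorems \ref{thm:dense} and \ref{thm:general}]\label{main4}
Let $d\geq 4$. If $\Char\KK=0$ and $d\geq 7$, then the affine cone over a general rational plane curve of degree $d$ has no Khovanskii-finite full rank homogeneous valuation. In all other cases, the curves having such a valuation are Zariski dense.
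\end{theorem}
\noindent As explained in \cite[\S1.3]{IW}, the procedure of \cite{BLMM} for producing prime cones does not terminate on curves without such a valuation. For $d\geq7$ in characteristic zero it therefore fails on a dense open set of rational curves.

\subsection{Connections to Earlier Work}
Ilten and Manon \cite{IMa} proved that normal rational varieties of complexity one are homogeneously Khovanskii-finite. Theorem \ref{main2} shows how far this can be extended. Criteria for a single valuation on a curve appear in \cite{And,KMM,IW}, and Ilten and Mokhtar \cite{IMo} describe the rational curves of arithmetic genus two that admit a Khovanskii-finite valuation. Semigroups on complex surfaces that are not finitely generated are studied in \cite{Mer,AHKSW}. The usual source of such examples is a non-torsion line bundle on a curve, which does not exist over $\Fbar$. We use instead refinements of monomial valuations of the type considered in \cite{DHKRS}. The fiber condition is an analogue of the comparison between valuative and limiting Okounkov bodies in \cite{CHPW}.

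\subsection{Organization}
Notation and the proof of Theorem \ref{main1} are in \S\ref{sec:val}. Plane curves are treated in \S\ref{sec:curves}, and the classification in \S\ref{sec:class}. The last two sections use only \S\ref{sec:prelim} and are independent of each other.

\section{Valuations and Veronese Subalgebras}\label{sec:val}
\subsection{Preliminaries}\label{sec:prelim}
Let $F$ be the field of homogeneous fractions of degree zero of $R$. It has transcendence degree $c$. After choosing homogeneous fractions $\chi^u$ of degree $u$, multiplicatively in $u$, we can write
\[
R=\bigoplus_{u\in\omega\cap M}V_u\chi^u
\]
with finite-dimensional subspaces $V_u\subset F$. A \emph{full rank valuation of $F$} is a surjective valuation $v\colon F^*\to\ZZ^c$, trivial on $\KK$, for some order on $\ZZ^c$. By Abhyankar's inequality its residue field is $\KK$, so it takes exactly $\dim V$ values on any finite-dimensional subspace $V\subset F$. For the same reason, its restriction to a subfield of transcendence degree $m$ over $\KK$ has value group of rank $m$.

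Let $\nu$ be a full rank homogeneous valuation of $R$ with value group $\Gamma$. Then $\Gamma/\nu(F^*)$ is a quotient of $M$ of rank at least $\rank M$, so it equals $M$. Thus $v=\nu|_F$ has full rank, and the value semigroup of $\nu$ is isomorphic to
\[
S(R,v)=\{(u,v(f)) : 0\neq f\in V_u\}\subset M\times\ZZ^c.
\]
Conversely, every full rank $v$ arises in this way, by ordering $M\times \ZZ^c$ lexicographically. We therefore work with $v$ from now on. Another choice of the $\chi^u$ changes $S(R,v)$ only by a shear.

\begin{lemma}[{See \cite[Lemma 2.11]{IW}}]\label{lem:fg}
A submonoid $S$ of a lattice is finitely generated if and only if its closed convex cone is spanned by finitely many elements of $S$.
\end{lemma}
\noindent In this case every rational point of the cone has a positive multiple in $S$, and the intersection of $S$ with a subgroup or a rational polyhedral cone is again finitely generated. In particular, Khovanskii-finiteness passes from $R$ to each $R(u)$.

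Let $C$ be the closed cone of $S(R,v)$. For $u\in\omega\cap M$ put
\[
\Delta(u)=\{x\in\RR^c:(u,x)\in C\},\qquad
\Delta_0(u)=\overline{\bigcup_{k\geq1}\tfrac1k\, v(V_{ku}\setminus 0)}\subseteq\Delta(u).
\]
The fiber condition at $u$ is the equality $\Delta_0(u)=\Delta(u)$. We always have $\Delta(u)+\Delta(u')\subseteq\Delta(u+u')$.

Suppose $V_u\neq0$, and let $F_u\subseteq F$ be the field of degree zero fractions of $R(u)$, of transcendence degree $m$. By \cite[Theorem 2.31]{KK}, the set $\Delta_0(u)$ is compact and convex of dimension $m$, it is parallel to the span of $v(F_u^*)$, and
\begin{equation}\label{eq:vol}
\dim V_{ku}\sim\vol(\Delta_0(u))\,k^m\qquad(k\to\infty),
\end{equation}
with volume normalized by the lattice $v(F_u^*)$. If $u$ is interior to $\omega$, then $F_u=F$. In that case also $\Delta_0(u)=\Delta(u)$, since every rational interior point of $C$ has a multiple in $S(R,v)$.

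\subsection{Archimedean Valuations}
We call $v$ \emph{archimedean} if the order on $\ZZ^c$ comes from an embedding in $\RR$. We use the local uniformization theorem of Knaf and Kuhlmann \cite[Theorem 1.1]{KnK}, valid in every characteristic. Given $v$ and a finite subset of $F^*$, it provides a model of $F$ on which $v$ is centered at a smooth closed point. Moreover, there are regular parameters $x_1,\ldots,x_c$ at this point such that each given element is a unit times a Laurent monomial in the $x_i$. After enlarging the finite set, the $v(x_i)$ form a basis of $\ZZ^c$.

\begin{lemma}\label{lem:perturb}
Given $v$ and a finite subset of $F^*$, there is an archimedean full rank valuation $v'\colon F^*\to\ZZ^c$ agreeing with $v$ on this subset.
\end{lemma}
\begin{proof}
Take $x_i$ as above, and reorder $\ZZ^c$ by sending the $v(x_i)$ to rationally independent positive reals. Let $v'$ be the monomial valuation of $\KK[[x_1,\ldots,x_c]]$ for this order, with $v'(x_i)=v(x_i)$.
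\end{proof}

\begin{lemma}\label{lem:cosets}
Let $v$ be archimedean, and let $E\supseteq\KK$ be a subfield that is algebraically closed in $F$. Then the values of an $r$-dimensional $E$-subspace $W\subset F$ meet at least $r$ cosets of $\Lambda=v(E^*)$.
\end{lemma}
\begin{proof}
Let $\hat E\subset\hat F$ be the completions. Choose $z_1,\ldots,z_m\in E$ whose values form a basis of $\Lambda$, and parameters $x_i$ as above for these elements. Laurent polynomials in the $x_i$ are dense in $\hat F$. Put $\delta=\min v(x_i)>0$, and for each coset $\beta\in\ZZ^c/\Lambda$ fix a monomial $y_\beta$ with value in $\beta$.

Any Laurent monomial $x^\alpha$ is the product of some $y_\beta$, a monomial in the $z_j$, and a unit of the local ring. So it differs from an element of $Ey_\beta$ by an error of value at least $v(x^\alpha)+\delta$. Hence any nonzero $f\in\hat F$ differs from an element of $\sum Ey_\beta$ by an error of value at least $v(f)+\delta$. Iterating gives a convergent expansion $f=\sum f_\beta y_\beta$ with $f_\beta\in\hat E$. Its terms have values in different cosets. Therefore it is unique, and $v(f)\in\beta$ implies $f_\beta\neq0$.

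It follows that the values of an $r$-dimensional $\hat E$-subspace meet at least $r$ cosets: pick one such coset $\beta$, and apply induction to the hyperplane $f_\beta=0$. As $W$ is dense in its $\hat E$-span, it remains to show that $F\otimes_E\hat E\to\hat F$ is injective.

The extension $\hat E/E$ is separable. Indeed, if $p>1$, the monomials $z^\gamma$ with $0\leq\gamma_j<p$ have distinct values modulo $p\Lambda$. So they form a basis of $E$ over $E^p$ and remain independent over $\hat E^p$. Since $E$ is algebraically closed in $F$, the ring $F\otimes_E\hat E$ is therefore a domain. Choose $t_1,\ldots,t_{c-m}\in F$ with values independent modulo $\Lambda$. They are algebraically independent over $\hat E$, so $E(t)\otimes_E\hat E$ injects into $\hat F$. The domain $F\otimes_E\hat E$ is integral over this subring, so it injects too.
\end{proof}

\begin{proposition}\label{prop:fiber}
If $R$ is normal and $v$ is archimedean, then $\Delta_0(e)=\Delta(e)$ for all $e\in\omega\cap M$.
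\end{proposition}
\begin{proof}
Fix $u\in M$ interior to $\omega$. Since $\Delta(u)$ is bounded, $\Delta(0)=\{0\}$. So we may assume that $e$ is a nonzero boundary point, and we are free to replace it by a multiple.

The field $E=F_e$ is algebraically closed in $F$. Indeed, if $f\in F$ is algebraic over $E$, it satisfies an equation with coefficients in some $V_{ke}$ and leading coefficient $h\neq0$. Then $hf\chi^{ke}$ is integral over $R$, so $hf\in V_{ke}$ and $f\in E$. Let $\Lambda=v(E^*)$, of rank $m$.

We next narrow the cone spanned by $e$ and $u$, as in \cite[\S4]{IW}. Fix generators of $\bigoplus_{a,b\geq0}R_{ae+bu}$. Replace $u$ by $u+a_0e$, with $a_0$ so large that no generator has degree strictly between the rays of $e$ and $u$. A monomial in the generators with degree in $\cone(e,u)$ then has a power in $R(e)\cdot R(u)$. After replacing $e$ and $u$ by multiples, $\bigoplus_{a,b\geq0}R_{ae+bu}$ is thus finite over the subring generated by $R_e$ and $R_u$. Hence $\dim V_{ae+bu}$ agrees with a polynomial $H(a,b)$ for $a,b\gg0$. Dividing $V_{ae+bu}$ by $h^a$ for a fixed nonzero $h\in V_e$ only translates the bodies, so we assume $1\in V_e$.

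Let $W_b$ be the $E$-span of $\bigcup_aV_{ae+bu}$. Its dimension $r_b$ is the rank of the finite $R(e)$-module $\bigoplus_aR_{ae+bu}$. So for fixed large $b$ we have $H(a,b)\sim r_b\vol(\Delta_0(e))a^m$. By \eqref{eq:vol}, $H$ has total degree $c$, and its leading form takes the value $\vol\Delta(u+ae)$ at $(a,1)$. Therefore
\begin{equation}\label{eq:growth}
\vol\Delta(u+ae)=\rho\vol(\Delta_0(e))\,a^m+O(a^{m-1}),\qquad \rho=\lim_{b\to\infty} r_b/b^{c-m}.
\end{equation}

Since $\Delta(u)+a\Delta(e)\subseteq\Delta(u+ae)$, this forces $\dim\Delta(e)=m$, so $\Delta(e)\subset\Lambda_\RR$. Give $\RR^c/\Lambda_\RR$ the quotient measure, and let $\Pi_j$ be the image of $\Delta(u+je)$ in it. These convex bodies increase with $j$; let $\Pi$ be their union. By Fubini's theorem, $\Delta(u+je)+a\Delta(e)$ has volume at least $a^m\vol(\Delta(e))\vol(\Pi_j)$. With \eqref{eq:growth} this gives
\begin{equation}\label{eq:ineq}
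\vol(\Delta(e))\vol(\Pi)\leq\rho\vol(\Delta_0(e)).
\end{equation}
In particular, $\Pi$ is bounded.

Each element of $W_b$ is an element of some $V_{ae+bu}$ divided by an element of $E$, so its value projects into $b\Pi$. The number of cosets of $\Lambda$ in $\ZZ^c$ lying over $b\Pi$ is asymptotic to $\vol(\Pi)b^{c-m}$. Lemma \ref{lem:cosets} thus gives $\rho\leq\vol(\Pi)$. By \eqref{eq:ineq}, the $m$-dimensional convex bodies $\Delta_0(e)\subseteq\Delta(e)$ have equal volume, so they coincide.
\end{proof}

\subsection{Reduction to Simple Gradings}
\begin{theorem}\label{thm:red}
Let $R$ be normal and $C$ rational polyhedral. Then $v$ is Khovanskii-finite on $R$ if and only if it is so on $R(u)$ for all $u\in\omega\cap M$. If $v$ is archimedean, it suffices to let $u$ run over the projections of a set of lattice vectors spanning $C$.
\end{theorem}
\begin{proof}
Necessity was noted after Lemma \ref{lem:fg}. The archimedean statement follows from that lemma and Proposition \ref{prop:fiber}. In general, assume that $v$ is Khovanskii-finite on every $R(u)$. By Lemma \ref{lem:fg} it suffices to prove $\Delta(e)\subseteq\Delta_0(e)$ for every nonzero lattice point $e$ on the boundary of $\omega$.

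Take $u\in M$ interior to $\omega$. The part of $C$ over $\cone(e,u)$ has finitely many rays. After replacing $u$ by $u+a_0e$ for large $a_0$, none of these projects strictly between $e$ and $u$. Then
\[
\Delta(u+ae)=\Delta(u)+a\Delta(e)\qquad(a\geq0).
\]
For each $w\in\{e,u,u+e\}$ choose finitely many homogeneous elements whose values generate $S(R(w),v)$. Let $v'$ be an archimedean valuation agreeing with $v$ on all of them (Lemma \ref{lem:perturb}), with bodies $\Delta'$ and $\Delta_0'$. Then $S(R(w),v')\supseteq S(R(w),v)$. Both semigroups have $\dim V_{kw}$ elements in degree $k$, so they are equal.

For every integer $a\geq1$ we obtain
\[
\Delta'(u+ae)+(a-1)\Delta(u)\subseteq a\Delta'(u+e)=a\Delta(u)+a\Delta(e).
\]
Cancelling the convex body $(a-1)\Delta(u)$ gives $\Delta'(u+ae)\subseteq\Delta(u+ae)$. These bodies have the same volume by \eqref{eq:vol}, so they are equal. Dividing by $a$ and letting $a\to\infty$ yields $\Delta(e)\subseteq\Delta'(e)$. Finally, $\Delta'(e)=\Delta'_0(e)=\Delta_0(e)$ by Proposition \ref{prop:fiber}.
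\end{proof}
\noindent The proof uses at most three rings $R(u)$ for each spanning vector of $C$.

\begin{example}\label{ex:nonnormal}
Let $p\neq2$ and $R=\KK[x,t^2x,y,ty]$, with $\deg x=(1,0)$, $\deg y=(0,1)$ and $\deg t=0$. Let $v$ be the order of vanishing at $t=1$. For $b\geq1$, the space $V_{(a,b)}$ consists of all polynomials in $t$ of degree at most $2a+b$, and has values $0,\ldots,2a+b$. But $V_{(a,0)}$ contains only even polynomials, and has values $0,\ldots,a$. So $v$ is Khovanskii-finite on every $R(u)$, and
\[
C=\cone\{(1,0,0),(1,0,2),(0,1,0),(0,1,1)\}.
\]
No positive multiple of $(1,0,2)$ is a value, so $v$ is not Khovanskii-finite on $R$.
\end{example}

\begin{remark}
In \cite[Theorem 4.1]{IW} the fiber condition is omitted for all rational domains of complexity one. Example \ref{ex:nonnormal} shows that this statement, and the criterion by smooth GIT quotients deduced from it, need an additional hypothesis. We use neither. Proposition \ref{prop:c1} is a substitute.
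\end{remark}

We have not been able to remove the remaining hypothesis of Theorem \ref{thm:red}.
\begin{problem}
If $R$ is normal and $v$ is Khovanskii-finite on every $R(u)$, must $C$ be rational polyhedral?
\end{problem}

\section{Rational Plane Curves}\label{sec:curves}
\subsection{A Map to a Torus}
Fix $d\geq4$ and put $g=(d-1)(d-2)/2$. A dimension count shows that a general triple $\phi=(\phi_0,\phi_1,\phi_2)$ of binary forms of degree $d$ maps $\PP^1$ birationally onto a curve $Y_\phi$ of degree $d$ with $g$ ordinary nodes. Let $B$ be the largest open set of such triples; it has dimension $3d+3$. The words ``general'' and ``dense'' in Theorem \ref{main4} refer to $B$. We call $\phi$ \emph{special} if the coordinate ring $R_\phi=\KK[\phi_0,\phi_1,\phi_2]$ has a Khovanskii-finite full rank homogeneous valuation.

We call the $2g$ preimages of the nodes \emph{branch points}. A \emph{marking} of $\phi$ is a listing $(a_1,b_1),\ldots,(a_g,b_g)$ of them in which each pair lies over a node. At an ordinary node, the system $\phi(a)=\kappa\phi(b)$ in the unknowns $(a,b,\kappa)$ has invertible Jacobian. So the marked triples form a finite \'etale cover $\tilde B\to B$, a torsor under the group of signed permutations of $g$ letters.

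Let $U\subset\tilde B\times\PP^1$ be the open set where the point $Q\in\PP^1$ is not a branch point. Lift $a_i,b_i$ to $\KK^2$, write $\phi(a_i)=\kappa_i\phi(b_i)$, and let $\ell_Q$ be a linear form vanishing at $Q$. Define
\[
\Phi=(\lambda_1,\ldots,\lambda_g)\colon U\to\GG_m^g,\qquad
\lambda_i=\kappa_i\left(\frac{\ell_Q(b_i)}{\ell_Q(a_i)}\right)^d .
\]
This is independent of the choices. It records the class of $\CO(1)(-dQ)$ in the generalized Jacobian of $Y_\phi$.

\begin{lemma}\label{lem:torsion}
The special triples are the image in $B$ of the set $T\subset U$ of points whose image under $\Phi$ is torsion.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.5]{IW}, $\ord_Q$ is Khovanskii-finite on $R_\phi$ if and only if $\ell_Q^{kd}\in(R_\phi)_k$ for some $k\geq1$, and then for all its multiples. For large $k$, the space $(R_\phi)_k$ has dimension $kd+1-g$. So it consists of all forms $f$ of degree $kd$ with $f(a_i)=\kappa_i^kf(b_i)$ for all $i$. For $f=\ell_Q^{kd}$, this says that $Q$ is not a branch point and that $\lambda_i^k=1$ for all $i$.
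\end{proof}

The group $\mathrm{GL}_2\times\mathrm{GL}_3$ acts on $U$ with orbits of dimension $12$, and $\Phi$ is invariant. Hence $\dim\Phi(U)\leq3d-8$. The threshold in Theorem \ref{main4} comes from the identity
\begin{equation}\label{eq:threshold}
g-(3d-8)=\tfrac12(d-3)(d-6).
\end{equation}
From now on we write forms as polynomials in an affine coordinate $t$.

\subsection{Density of Special Curves}
\begin{lemma}\label{lem:diff}
Let $\Char\KK=0$, and let $\phi$ be a marked triple for which $\infty$ is not a branch point. Suppose that $\sum_jA_j(\phi)\phi_j'\neq0$ for every nonzero triple $(A_0,A_1,A_2)$ of ternary forms of degree $d-4$. Then $d\Phi$ is surjective at $(\phi,\infty)$.
\end{lemma}
\begin{proof}
For $Q=\infty$ we have $\phi(a_i)=\lambda_i\phi(b_i)$. Let $\mu_i=(\mu_{i0},\mu_{i1},\mu_{i2})$ be the linear form on $\KK^3$ that kills $\phi'(a_i)$ and $\phi'(b_i)$ and takes the value $1$ on $\phi(a_i)$. Differentiate $\phi(a_i)=\lambda_i\phi(b_i)$ in the direction of a triple $\psi$ and apply $\mu_i$. This gives
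\[
d\log\lambda_i(\psi)=\mu_i\bigl(\psi(a_i)-\lambda_i\psi(b_i)\bigr).
\]
Suppose $\sum n_i\,d\log\lambda_i=0$ with $n_i\in\KK$, and set
\[
\alpha_j=\sum_i n_i\mu_{ij}\left(\frac1{t-a_i}-\frac{\lambda_i}{t-b_i}\right).
\]
Letting $\psi$ run over the monomial basis shows that $\alpha_j=O(t^{-d-2})$ at infinity. The function $\sum_j\alpha_j\phi_j'$ therefore vanishes at infinity. It has no poles by the choice of the $\mu_i$, so it is zero.

A local section of $\CO_{Y_\phi}(1)$ at the $i$th node is a function $f$ with $f(a_i)=\lambda_if(b_i)$, and then $f\alpha_j\,dt$ has opposite residues at $a_i$ and $b_i$. A local section at $\infty$ has a pole of order at most $d$, and then $f\alpha_j\,dt$ is regular there. So $\alpha_j\,dt$ is a global section of the twisted dualizing sheaf $\omega_{Y_\phi}(-1)\cong\CO_{Y_\phi}(d-4)$. Thus $\alpha_j=h\cdot A_j(\phi)$, for forms $A_j$ of degree $d-4$ and a fixed rational function $h\neq0$. The hypothesis now forces all $\alpha_j$ to vanish, and so all $n_i$ vanish.
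\end{proof}

\begin{theorem}\label{thm:dense}
If $\Char\KK>0$ or $d\leq6$, the special triples are dense in $B$.
\end{theorem}
\begin{proof}
In positive characteristic, the triples defined over $\Fbar$ are dense. They are special by Lemma \ref{lem:torsion}, since $\Fbar^{\,*}$ is a torsion group.

Let $\Char\KK=0$. If $d\Phi$ is surjective somewhere, then $\Phi$ is an open map on a nonempty open subset of $U$. Torsion points are dense in $\GG_m^g$, so $T$ is dense in this subset and we are done. The hypothesis of Lemma \ref{lem:diff} says that the products of the $\phi_j'$ with the monomials of degree $d-4$ in $\phi$ are linearly independent. This is an open condition. So it suffices to verify it for one triple $(x,y,z)$ of polynomials of degree at most $d$, not necessarily in $B$.

For $d=4$ take $(t,t^2,t^3)$. In the other two cases the products split into three groups, according to the exponents of $t$ modulo $3$. We list each group as polynomials in $s=t^3$, up to scalars and a common power of $t$.

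For $d=5$ take $(t^3+1,\,t^4+t,\,t^5)$. Each of the following rows is independent:
\[
\begin{array}{l|lll}
xx',\ yz',\ zy' & s+1 & s(s+1) & s(4s+1)\\
xy',\ yx',\ zz' & (s+1)(4s+1) & s(s+1) & s^3\\
yy',\ xz',\ zx' & (s+1)(4s+1) & s(s+1) & s^2
\end{array}
\]

For $d=6$ take $(t^6+1,\,t,\,t^5+t^2)$. With $x=s^2+1$ and $h=5s+2$, the groups are the three columns of
\[
\begin{array}{ll|ll|ll}
y^2y' & 1 & yzy' & s(s+1) & y^2x' & s^2\\
xzy' & (s+1)x & y^2z' & sh & xyy' & x\\
xyz' & xh & xyx' & s^2x & z^2y' & s(s+1)^2\\
yzx' & s^2(s+1) & x^2y' & x^2 & yzz' & s(s+1)h\\ \hline
z^2z' & s(s+1)^2h & z^2x' & s^3(s+1)^2 & xzx' & s^2(s+1)x\\
x^2x' & sx^2 & xzz' & s(s+1)xh & x^2z' & x^2h
\end{array}
\]
The first four entries span $\langle1,s,s^2,s^3\rangle$, $\langle1,s,s^2,s^4\rangle$ and $\langle1,s,s^2,s^3\rangle$, respectively. Modulo these spaces, the last two entries are
\[
\{5s^4,\ s^5\},\qquad\{s^5+s^3,\ 5s^5+7s^3\},\qquad\{s^5+s^4,\ 5s^5+2s^4\}.
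\]
Each pair is independent, which completes the proof.
\end{proof}

\subsection{Degree at Least Seven}
Now let $\Char\KK=0$ and $d\geq7$. The dimension count \eqref{eq:threshold} is not enough here, because a general curve could carry a distinguished point $Q$ at which the $\lambda_i$ satisfy many multiplicative relations. We exclude this by monodromy and a degeneration. A \emph{relation} at a point of $U$ is a vector $n\in\ZZ^g$ with $\prod\lambda_i^{n_i}=1$.

\begin{lemma}\label{lem:mono}
Let $G$ be the group of signed permutations preserving a component of $\tilde B$. Then $\bigwedge^2\RR^g$ is an irreducible representation of $G$.
\end{lemma}
\begin{proof}
We use the classical incidence argument for the monodromy of nodes, cf.\ \cite{Har}. Consider the \'etale cover of $B$ recording only $(a_i,b_i)$ for $i\leq4$. The locus where these eight points are finite is dense in it. Since $d\geq7$, eight distinct points impose independent conditions on polynomials of degree at most $d$. So the equations $\phi(a_i)=\kappa_i\phi(b_i)$ for $i\leq4$ define a vector bundle over the irreducible variety of all $(a_i,b_i,\kappa_i)_{i\leq4}$ with distinct points. Our locus is the image of an open subset of this bundle, so the cover is irreducible. Thus $G$ is transitive on ordered quadruples of signed basis vectors $\pm e_i$ with distinct indices.

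If $\{i,j\}\neq\{k,l\}$, say $i\notin\{k,l\}$, some element of $G$ therefore negates $e_i$ and fixes $e_j,e_k,e_l$. It negates $e_i\wedge e_j$ and fixes $e_k\wedge e_l$. Hence an endomorphism commuting with $G$ is diagonal in the basis $e_i\wedge e_j$. By transitivity it is scalar.
\end{proof}

\begin{lemma}\label{lem:degen}
Let $B'\subseteq B$ be dense and open. There are an algebraically closed field $\Omega\supset\KK$, a triple $\phi\in B'(\Omega)$, and functions $\theta,\theta'$ from its branch points to $\{0,1\}$ with the following property. For every marking, the vectors
\[
\eta=(\theta(a_i)-\theta(b_i))_i,\qquad\eta'=(\theta'(a_i)-\theta'(b_i))_i
\]
are linearly independent, and any two relations $n,n'$ at any point $(\phi,Q)\in U(\Omega)$ satisfy $\langle n\wedge n',\eta\wedge\eta'\rangle=0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $\KK(\epsilon,\epsilon')$. Give it a real valuation, trivial on $\KK$, for which $r=\val\epsilon$ and $r'=\val\epsilon'$ are positive and rationally independent. Take general vectors $\xi,\xi'\in\KK^3$ and a general triple $\psi$ of degree $d-2$ over $\KK$, with leading coefficient $\psi_\infty$. Put
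\[
\phi(t)=\epsilon\xi+t\psi(t)+\epsilon't^d\xi'.
\]
Setting $\epsilon=\epsilon'=1$ gives a general triple, so $\phi\in B'(\Omega)$. Modulo the maximal ideal of the valuation ring,
\begin{gather*}
\epsilon^{-1}\phi(\epsilon\tau)\equiv\xi+\tau\psi(0),\qquad
\phi(\tau)\equiv\tau\psi(\tau),\\
(\epsilon')^{d-1}\phi(\tau/\epsilon')\equiv\tau^{d-1}(\psi_\infty+\tau\xi').
\end{gather*}
These parametrize a general line $L$ through $\psi(0)$, the curve $Y_\psi$, and a general line $L'$ through $\psi_\infty$. The union of the three curves is nodal. Apart from $\psi(0)$ and $\psi_\infty$, it has $\binom{d-3}2+2(d-3)+1=g$ nodes, whose branches all have parameters $\tau\in\KK^*$. By Hensel's lemma these nodes lift to nodes of $Y_\phi$, and so they account for all of them.

Thus the branch points $t$ of $\phi$ are of three types, belonging to $L$, $Y_\psi$ and $L'$. Writing $\val\phi(t)$ for the least valuation of a coordinate, we have respectively
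\[
(\val t,\val\phi(t))=(r,r),\quad(0,0),\quad(-r',-(d-1)r').
\]
Distinct branch points of one type have distinct residues $\tau$. Let $\theta$ and $\theta'$ be the indicator functions of the first and third types. The nodes on $L\cap Y_\psi$ and $L'\cap Y_\psi$ show that $\eta,\eta'$ are independent.

Now fix $Q$ and put $w=\val Q$. We have $\val\lambda_i=N(a_i)-N(b_i)$, where $N(t)=\val\phi(t)-d\val(t-Q)$. The point $Q=\infty$ gives the same values $\val\lambda_i$ as any $Q$ with $w<-r'$, so we may assume that $Q$ is finite. The equality $\val(t-Q)=\min(\val t,w)$ fails for at most one branch point $t$, and can fail only if $w\in\{r,0,-r'\}$. Hence
\begin{equation}\label{eq:trop}
(\val\lambda_i)_i=x\eta+x'\eta'+ze_j
\end{equation}
for some $j$, where $z=0$ unless $w\in\{r,0,-r'\}$, and
\begin{align*}
x&=r-d\bigl(\min(r,w)-\min(0,w)\bigr),\\
x'&=-(d-1)r'-d\bigl(\min(-r',w)-\min(0,w)\bigr).
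\end{align*}
We have $x=r$ for $w\leq0$ and $x'=r'$ for $w\geq0$, so $(x,x')\neq(0,0)$. If $z\neq0$, then $x$ and $x'$ are nonzero integer multiples of $r$ and $r'$, so they are rationally independent.

Relations $n,n'$ are orthogonal to the vector \eqref{eq:trop}. This gives two linear equations for $(x,x')$, with determinant $\langle n\wedge n',\eta\wedge\eta'\rangle$. If it were nonzero, we would get $(x,x')\in z\QQ^2$. That is impossible both for $z=0$ and for $z\neq0$.
\end{proof}

\begin{theorem}\label{thm:general}
If $\Char\KK=0$ and $d\geq7$, the special triples are not dense in $B$.
\end{theorem}
\begin{proof}
Otherwise, by Lemma \ref{lem:torsion}, some irreducible component $W$ of the closure of $T$ in $U$ dominates $B$. Torsion points are dense in the irreducible variety $Z=\overline{\Phi(W)}\subseteq\GG_m^g$. By Laurent's theorem \cite{Lau}, $Z$ is therefore a torsion translate of a subtorus. So the relations valid on all of $W$ form a lattice of rank $g-\dim Z$.

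We claim that this rank is at most one. Let $n,n'$ be relations on $W$. Let $\tilde B_0$ be the component of $\tilde B$ dominated by $W$, and $G$ its stabilizer. There is a dense open $B'\subseteq B$ whose preimage in $\tilde B_0$ lies in the image of $W$. Take $\phi\in B'(\Omega)$ as in Lemma \ref{lem:degen}. Its markings in $\tilde B_0$ form a $G$-orbit, and each of them lifts to a point of $W(\Omega)$. So $n\wedge n'$ is orthogonal to the $G$-orbit of a nonzero vector $\eta\wedge\eta'$. By Lemma \ref{lem:mono}, $n\wedge n'=0$, as claimed.

The component $W$ is invariant under the connected group $\mathrm{GL}_2\times\mathrm{GL}_3$, so $\dim Z\leq\dim W-12$. If $\dim W=3d+3$, the claim gives $g-1\leq3d-9$. Otherwise $W$ is a component of $U$. Then it has no nonzero relation, because as functions of $Q$ the $\lambda_i$ have pairwise distinct zeros and poles, and so $g=\dim Z$. In both cases $g\leq3d-8$, contradicting \eqref{eq:threshold}.
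\end{proof}

\section{Homogeneously Khovanskii-Finite Domains}\label{sec:class}
If $c=0$, then $S(R,v)$ is the monoid of degrees of $R$, which is finitely generated. We treat $c=1$ and $c\geq2$ in turn.

\subsection{Complexity One}
Let $c=1$, and let $Y$ be the smooth projective curve with function field $F$, of genus $g_Y$. The full rank valuations of $F$ are the $\ord_Q$ for $Q\in Y$. Choose generators $f_i\chi^{u_i}$ of $R$. For $u\in\omega$ put $\D(u)=\sum_{P\in Y}\D_P(u)P$, where
\[
\D_P(u)=-\min\Bigl\{\sum k_i\ord_P(f_i)\ :\ k_i\in\RR_{\geq0},\ \sum k_iu_i=u\Bigr\}.
\]
The minimum is finite because $R_0=\KK$. Each $\D_P$ is concave and rational piecewise linear, and almost all of them vanish. For $u\in\omega\cap M$ and sufficiently divisible $k$, the minima are attained by monomials in the generators, so $V_{ku}$ is a base point free subspace of $H^0(Y,k\D(u))$. The normal ring
\[
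\bar R=\bigoplus_{u\in\omega\cap M}H^0(Y,\lfloor\D(u)\rfloor)\chi^u
\]
is thus integral over $R$, so it is the normalization of $R$; compare \cite{Lan}. The normalization of $R(\lambda M)$ is $\bar R(\lambda M)$.

Subdivide $\omega$ into rational simplicial cones on which $\D$ is linear. Let $\CU$ consist of one nonzero lattice point $u$ on each ray of the subdivision. We take $u$ so divisible that $\D(u)$ is integral, $V_u$ is base point free, $R(u)$ is generated in degree one, and $\deg\D(u)$ is either zero or greater than $2g_Y$.

\begin{proposition}\label{prop:c1}
The valuation $\ord_Q$ is Khovanskii-finite on $R$ if and only if for each $u\in\CU$ there are $k\geq1$ and $0\neq f\in V_{ku}$ with
\begin{equation}\label{eq:point}
\Div(f)+k\D(u)=k\deg\D(u)\cdot Q.
\end{equation}
\end{proposition}
\begin{proof}
The semigroup $S(R,\ord_Q)$ lies in the convex cone
\[
C_Q=\{(u,a)\in\omega\times\RR\ :\ 0\leq a+\D_Q(u)\leq\deg\D(u)\}.
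\]
If $u$ is interior to $\omega$ and sufficiently divisible, then $V_u$ is base point free and defines a birational map. So $\dim V_{ku}=k\deg\D(u)+O(1)$, and $\Delta_0(u)$ is the whole fiber of $C_Q$. Hence $C=C_Q$. This cone is spanned by the vectors $(u,-\D_Q(u))$ and $(u,\deg\D(u)-\D_Q(u))$ for $u\in\CU$. The former are values, since $V_u$ is base point free. The $k$th multiple of the latter is a value exactly when \eqref{eq:point} has a solution. Now apply Lemma \ref{lem:fg}.
\end{proof}

\begin{theorem}\label{thm:c1}
A domain $R$ of complexity one is homogeneously Khovanskii-finite if and only if it satisfies (a) and (b) of Theorem \ref{main2}.
\end{theorem}
\begin{proof}
By L\"uroth's theorem, $X$ is rational exactly when $Y$ is. A nonzero abelian variety over $\KK$ has only torsion points if $\KK=\Fbar$, and has infinite rank otherwise \cite[Theorem 10.1]{FJ}. So (a) holds if and only if every divisor of degree zero on $Y$ is torsion.

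Assume (a) and (b). By (a), equation \eqref{eq:point} has a solution with $f\chi^{ku}\in\bar R$. By (b), the $\lambda q$th power of this element lies in $R$. So Proposition \ref{prop:c1} applies to every $Q$.

Conversely, assume that every $\ord_Q$ is Khovanskii-finite. Some $u\in\CU$ has $\deg\D(u)>0$, and \eqref{eq:point} then shows that all differences $Q-Q'$ are torsion. This gives (a). We claim that, after replacing the elements of $\CU$ by multiples, there is a power $q$ of $p$ such that
\begin{equation}\label{eq:frob}
f^q\in V_{qu}\qquad\text{for all }u\in\CU\text{ and }f\in H^0(Y,\D(u)).
\end{equation}
This is clear when $\deg\D(u)=0$. Let $\delta=\deg\D(u)>0$, and consider the finite map $\varphi\colon Y\to Y_u=\Proj R(u)$. It is injective, since by \eqref{eq:point} every point of $Y$ is the only zero of some homogeneous element of $R(u)$.

If $p>1$, it follows that $\varphi$ is a finite universal homeomorphism. So for every large power $q$ of $p$, the $q$th powers of local sections of $\varphi_*\CO_Y$ lie in $\CO_{Y_u}$. Then $f^q$ lies in $H^0(Y_u,\CO(q))$, which equals $V_{qu}$ for large $q$.

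If $p=1$, then $Y=\PP^1$. Take any point of $Y$ and an affine coordinate $t$ vanishing there. The quotient of solutions of \eqref{eq:point} for $Q=1$ and $Q=\infty$, with a common $k$, is a constant multiple of $(t-1)^{k\delta}$. This is the pullback of a function regular at $\varphi(0)$, and it has nonzero derivative at $0$. So $\varphi$ is unramified, and hence an isomorphism. Then $V_{ku}=H^0(Y,k\D(u))$ for large $k$, which proves the claim.

Choose $\lambda$ such that each $w\in\omega\cap\lambda M$ is a sum of elements $u_j\in\CU$ from a single cone of the subdivision. Then $\D(w)=\sum\D(u_j)$, and each summand is principal or has degree greater than $2g_Y$. Multiplication of sections is surjective for two line bundles of degree greater than $2g_Y$ \cite[Theorem 6]{Mum}. So $H^0(Y,\D(w))$ is spanned by products of sections of the $\D(u_j)$. Since taking $q$th powers is additive, \eqref{eq:frob} gives (b).
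\end{proof}

\subsection{Higher Complexity}\label{sec:high}
The essential case is that of a surface.

\begin{proposition}\label{prop:surface}
The homogeneous coordinate ring $A$ of an integral projective surface is never homogeneously Khovanskii-finite.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the normalization of $\Proj A$, and $\CL$ the pullback of $\CO(1)$. We may pass to a Veronese subalgebra. By Bertini's theorem and adjunction, we may then assume that some $\gamma\in H^0(\Sigma,\CL)$ cuts out a smooth irreducible curve $G$ of positive genus in the smooth locus of $\Sigma$. Put $N=\CL^2$, so that $\dim A_k\sim Nk^2/2$.

There is a point $P\in G$ such that $\CN=\CL|_G(-NP)$ satisfies
\begin{equation}\label{eq:choice}
\CN^{q}\not\cong\CO_G\qquad\text{for every power $q$ of $p$}.
\end{equation}
Otherwise each class $N(P-P')$ would be killed by a power of $p$. But these classes generate the Jacobian of $G$, which is divisible, and the Jacobian has nonzero torsion of order prime to $p$.

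Trivialize $\CL$ near $P$, and complete $\gamma$ to a system of parameters $(t,\gamma)$. Give $t$ weight $1$ and $\gamma$ weight $N$. For a nonzero power series $h$, let $w(h)$ be the lowest weight occurring in $h$, and $\ini(h)$ the part of that weight.

Write a nonzero $h\in H^0(\Sigma,\CL^k)$ as $\gamma^jh_0$, where $h_0$ is a section of $\CL^{k-j}$ not vanishing on $G$. Then
\[
w(h_0)\leq\ord_P(h_0|_G)\leq(k-j)N,
\]
so $w(h)\leq kN$. If equality holds, then $\gamma$ does not divide $\ini(h_0)$, and $h_0|_G$ vanishes only at $P$. Hence:
\begin{equation}\label{eq:star}
\text{if $w(h)=kN$ and $\gamma^j$ exactly divides $\ini(h)$, then $\CN^{k-j}\cong\CO_G$.}
\end{equation}

For $s\in\KK^*$, let $m_s(h)$ be the multiplicity of the irreducible polynomial $t^N+s\gamma$ in $\ini(h)$. Then $v_s=(w,m_s)$ is a full rank valuation of $\KK(\Sigma)$, with $\ZZ^2$ ordered lexicographically. We show that it is Khovanskii-finite on $A$ for at most one $s$.

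The semigroup $S(A,v_s)$ lies in the cone $\{(k,a,b):0\leq Nb\leq a\leq Nk\}$. The slice $k=1$ of this cone is a triangle of area $N/2$, so by \eqref{eq:vol} it is exactly the closed cone of $S(A,v_s)$. If $v_s$ is Khovanskii-finite, some $(k,kN,k)$ is therefore a value. That is, some $h_s\in A_k$ has $\ini(h_s)=(t^N+s\gamma)^k$.

Suppose this happens for $s\neq s'$. Taking powers, we may use the same $k$ for both. Write $k=qk'$, where $q$ is a power of $p$ and $k'$ is nonzero in $\KK$. Then $w(h_s-h_{s'})=kN$, and
\[
\ini(h_s-h_{s'})=k'(s-s')^q\,\gamma^qt^{N(k-q)}+(\text{higher powers of }\gamma).
\]
Applying \eqref{eq:star} to $h_s$ and to $h_s-h_{s'}$, we find that $\CN^k$ and $\CN^{k-q}$ are both trivial. This contradicts \eqref{eq:choice}.
\end{proof}

\begin{theorem}\label{thm:c2}
If $c\geq2$, then $R$ is not homogeneously Khovanskii-finite.
\end{theorem}
\begin{proof}
Choose $u$ interior to $\omega$ with $R(u)$ generated in degree one. Then $Z=\Proj R(u)$ has function field $F$. Let $Z'\subseteq Z$ be an integral surface meeting the smooth locus of $Z$, with homogeneous coordinate ring $A$. A regular system of parameters of $\CO_{Z,Z'}$ defines a lexicographic valuation $v_1\colon F^*\to\ZZ^{c-2}$ with center $Z'$ and residue field $\KK(Z')$. By Proposition \ref{prop:surface}, there is a full rank valuation $v_2$ of $\KK(Z')$ for which $S(A,v_2)$ is not finitely generated. The composite $v$ of $v_1$ and $v_2$ is a full rank valuation of $F$.

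Dehomogenize $R(u)$ by an element of degree one that does not vanish on $Z'$. Then $S(A,v_2)$ is the intersection of $S(R(u),v)$ with the subgroup on which $v_1$ vanishes. By the remarks after Lemma \ref{lem:fg}, $v$ is not Khovanskii-finite on $R(u)$, and hence not on $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Here $c=\dim Z$, so Theorem \ref{thm:c2} reduces us to curves. For a curve, (b) implies that the normalization map is an isomorphism if $p=1$ and is injective if $p>1$. The converse was shown in the proof of Theorem \ref{thm:c1}. The three cases now follow from (a).
\end{proof}

\end{document}
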